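\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LO}{\operatorname{LO}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

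\begin{document}

\title[Linear orders colored by a well quasi-order]{On embeddability between linear orders\\ colored by a well quasi-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider embeddability between countable linear orders whose points are
colored by the elements of a fixed analytic quasi-order $Q$, and measure its
complexity by Borel reducibility. We prove that this relation is complete for
analytic quasi-orders exactly when $Q$ is not a well quasi-order, and that it
lies above all Borel quasi-orders exactly when $Q$ is not a better
quasi-order. In particular it is not complete when $Q$ is Rado's partial
order, a case left open by Camerlo and Marcone in 2007.

The main tool is a separation theorem: if $a$ does not embed into $c$, then
the orders above $a$ can be separated from those below $c$ by a Borel set whose
complexity is bounded in terms of a rank of $c$ alone. It also shows that
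countable graph isomorphism cannot be coded by scattered linear orders up to
bi-embeddability, whatever Borel quasi-order is used for the colors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mathematical structures are often compared by asking whether one of them can
be embedded into another. For countable structures this gives an analytic
quasi-order on a standard Borel space, and \emph{Borel reducibility}
(\cite{FS89}) provides a scale on which such quasi-orders can be placed.
Louveau and Rosendal showed in \cite{LR05} that the scale has a top: there are
\emph{complete} analytic quasi-orders, to which all others reduce, and
embeddability between countable graphs is one of them. Countable linear orders
behave very differently. By Laver's solution of Fra\"iss\'e's conjecture
(\cite{Lav71}) they form a well quasi-order (wqo) under embeddability, and even
a better quasi-order (bqo).

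One can move between these two extremes by adding colors. Given a quasi-order
$Q$, assign an element of $Q$ to each point of a countable linear order, and
write $a \preceq_Q b$ if there is an order embedding of $a$ into $b$ which sends
each point to a point of greater or equal color. If $Q$ is a bqo then so is
$\preceq_Q$, again by Laver's theorem. On the other hand, Marcone and Rosendal
proved in \cite{MR04} that $\preceq_Q$ is complete when $Q$ is an infinite
antichain, and Camerlo obtained in \cite{Cam05} the same conclusion for an
infinite descending chain. Hence $\preceq_Q$ is complete whenever $Q$ is not a
wqo.

These results say nothing about the wqo's that are not bqo's. The basic example
is Rado's partial order (\cite{Rad54}), defined on the pairs $(n,m)$ of natural
numbers with $n<m$ by
\[
(n,m) \leq (n',m') \iff (n=n' \land m \leq m') \lor m<n'.
\]
Camerlo and Marcone studied this case in \cite{CM07}. They showed that every
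Borel quasi-order is Borel reducible to the corresponding embeddability
relation, but left its complexity open. In particular, their work leaves the
following question unanswered.

\begin{question}\label{q:rado}
Is embeddability between countable linear orders colored by Rado's partial
order complete for analytic quasi-orders?
\end{question}

This is the first instance of a general problem.

\begin{question}\label{q:general}
For which quasi-orders $Q$ is $\preceq_Q$ complete for analytic quasi-orders?
\end{question}

We answer both questions. If $Q$ is any analytic wqo, then $\preceq_Q$ is
\emph{not} complete, and the associated relation of bi-embeddability is not
complete for analytic equivalence relations (Theorem~\ref{th:wqo}). We also
extend the lower bound of \cite{CM07} from Rado's order to every $Q$ which is
not a bqo (Theorem~\ref{th:nonbqo}). So the three combinatorial possibilities
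for $Q$ (bqo, wqo but not bqo, not wqo) correspond to three different
behaviors of $\preceq_Q$ under Borel reducibility (Theorem~\ref{th:sum}).

Our approach originates in the work of Camerlo, Marcone and Motto Ros on
ultrametric spaces. In \cite[\S3]{CMMR18} they study a quasi-order $S^{\inj}$,
which compares two sequences by an injective matching of their terms. It can
be non-Borel for Borel $S$, but it is then never complete. To prove this they
split a sequence into a part where there is always room for one more term, and
a part which mutual embeddings must match rigidly. Both parts can be tested in
a Borel way, and therefore the classes of the equivalence relation associated
to $S^{\inj}$ are Borel.

That conclusion fails for linear orders, where already the bi-embeddability
class of $\QQ$ is not Borel. However, the alternative between spare room and
rigidity survives. When a colored order is matched against an $\omega$-sum,
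either there is room to spare infinitely often, and an embedding can be built
step by step, or the matching is eventually forced, and only countably many
candidates have to be examined. In Section~\ref{sec:rank} we use this to
separate upper cones from lower cones by sets of bounded Borel rank, although
the cones themselves may be non-Borel (Theorem~\ref{th:sep}). Unlike the
property of having Borel classes, this kind of separation persists through
transfinitely many iterations of infinite sums. In Section~\ref{sec:main} we
combine it with a Baire category version of Laver's analysis of colored orders
to obtain the results stated above. Section~\ref{sec:open} lists what we do
not know about the finer position of $\preceq_Q$.

\section{Terminology and notation}

A quasi-order $Q$ is a \emph{wqo} if it has neither infinite antichains nor
infinite descending chains. It is a \emph{bqo} if for every locally constant
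map $\varphi \colon [\omega]^\omega \to Q$ there is $X$ such that $\varphi(X)
\leq \varphi(X \setminus \{\min X\})$; see \cite{Sim85}. A \emph{downset} is a
downward closed subset of $Q$. If $Q$ is a countable wqo, then its downsets are
well-founded under inclusion, and there are countably many of them, because
the complement of a downset is the upward closure of a finite set.

For descriptive set theory we follow \cite{Kec95}. Given binary relations $R$
and $S$ on standard Borel spaces, $R \leq_B S$ means that there is a Borel map
$f$ with $x \mathrel{R} y \iff f(x) \mathrel{S} f(y)$. Every Borel map between
Polish spaces is $\bSigma^0_\xi$-measurable for some $\xi<\omega_1$, and then
preimages of $\bPi^0_\eta$ sets are in $\bPi^0_{\xi+\eta}$.

Let $Q$ be an analytic quasi-order on a Polish space. We denote by $\LO(Q)$
the Polish space of the $Q$-colored linear orders whose domain is a subset of
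$\omega$, possibly finite or empty. We identify a countable colored order with
any of its copies in $\LO(Q)$. An \emph{embedding} is a strictly increasing map
$f$ such that the color of $x$ is below or equal to that of $f(x)$ for all $x$.
Embeddability and bi-embeddability are denoted by $\preceq_Q$ and $\equiv_Q$,
and we drop the subscript when possible. Both relations are analytic.

A subset of a colored order always carries the induced structure, and the
restriction of $b \in \LO(Q)$ to a set $Z \subseteq \omega$ depends continuously
on $(b,Z)$. An \emph{interval} is a convex subset and a \emph{cut} is an initial
segment. A cut of $b$ is \emph{principal} if it is empty or of the form
$b_{\leq y} = \set{y' \in b}{y' \leq y}$. Ordered sums of countably many colored
orders are Borel operations, and they respect $\preceq$.

A linear order is \emph{scattered} if it contains no copy of $\QQ$. It has
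\emph{Hausdorff rank} $0$ if it has at most one point, and Hausdorff rank at
most $\beta>0$ if it is a sum, indexed by a subset of $\ZZ$, of orders of
Hausdorff rank less than $\beta$.

Finally, if $S$ is a quasi-order on $X$ then $S^{\cf}$ is the quasi-order on
$X^\omega$ given by $(x_n) \mathrel{S^{\cf}} (y_n) \iff \forall n\, \exists m\,
(x_n \mathrel{S} y_m)$. Let $P_0 = (\omega,=)$, $P_{\alpha+1} = P_\alpha^{\cf}$,
and $P_\lambda = \prod_{\beta<\lambda} P_\beta$ for countable limit $\lambda$.
We will use the following results.

\begin{fact}\label{fact}
\begin{enumerate}[(1)]
\item \cite{Lav71} If $Q$ is a bqo, then $\preceq_Q$ is a bqo.
\item \cite{MR04,Cam05} If $Q$ is $(\omega,=)$ or $(\omega,\geq)$, then
  $\preceq_Q$ is complete for analytic quasi-orders.
\item \cite{Ros05} Every Borel quasi-order is Borel reducible to $P_\alpha$ for
  some $\alpha<\omega_1$.
\item \cite[\S34 and Theorem 35.23]{Kec95} On every analytic set of countable
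  scattered linear orders, the Hausdorff rank is bounded below $\omega_1$.
\item \cite[\S3.3]{CMMR18} If $Q$ is an analytic wqo, then there is no perfect
  set of pairwise inequivalent elements of $Q$.
\end{enumerate}
\end{fact}

We will tell equivalence relations apart by the following property. It is a
weak form of the bounds on Borel complexity used for isomorphism relations in
\cite{FS89,HKL98}.

\begin{defin}
An equivalence relation $E$ on a Polish space is \emph{uniformly separated} if
there is $\theta<\omega_1$ such that, given two distinct $E$-classes, some
$\bPi^0_\theta$ set contains one of them and is disjoint from the other.
\end{defin}

\begin{lemma}\label{lem:GI}
Countable graph isomorphism is not uniformly separated.
\end{lemma}

\begin{proof}
Being uniformly separated is inherited downwards under $\leq_B$, by taking
preimages. So it suffices to consider isomorphism of countable linear orders.
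If a $\bPi^0_\theta$ set separates two isomorphism classes, then so does its
Vaught transform, which is defined by a $\Pi_\theta$ sentence of
$L_{\omega_1\omega}$ (\cite{Vau74}). But for every $\theta<\omega_1$ there are two
distinct countably infinite ordinals satisfying the same $\Pi_\theta$ sentences
(\cite{Kar65}).
\end{proof}

\section{Colored orders of bounded rank}\label{sec:rank}

In this section $Q$ is a Borel quasi-order on a Polish space, not necessarily a
wqo.

\subsection{The rank}

For a nonempty countable $D \subseteq Q$, let $U_D$ be the order $\QQ$ colored by
the elements of $D$ in such a way that each color is dense. Choosing the images
of the points one at a time, we see that
\begin{equation}\label{eq:shuffle}
b \preceq U_D \iff \text{every color of $b$ is below some element of $D$}.
\end{equation}

\begin{defin}
The \emph{atoms} are the empty order, the one-point colored orders, and the
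orders $U_D$. Let $\R_0$ consist of the finite sums of atoms. For
$0<\alpha<\omega_1$, let $\R_\alpha$ consist of the finite sums of
$\omega$-sums and $\omega^*$-sums of members of $\bigcup_{\beta<\alpha} \R_\beta$.
The \emph{rank} $\rk(c)$ is the least $\alpha$ such that $c$ is bi-embeddable
with a member of $\R_\alpha$, and is $\infty$ if there is no such $\alpha$.
\end{defin}

Since empty summands are allowed, the classes $\R_\alpha$ increase with
$\alpha$. Each of them is closed under finite sums.

\begin{lemma}\label{lem:rank}
\begin{enumerate}[(1)]
\item If $c \in \R_\alpha$, then the intervals of $c$ have rank at most $\alpha$
  and fall into countably many $\equiv$-classes.
\item If $K$ has Hausdorff rank at most $\beta$ and $\rk(c_k) \leq \alpha$ for all
  $k \in K$, then $\rk(\sum_{k \in K} c_k) \leq \alpha+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An interval of $U_D$ with more than one point is bi-embeddable with $U_D$.
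An interval of a finite sum, an $\omega$-sum or an $\omega^*$-sum is obtained by
keeping some consecutive summands and replacing the first and the last of them,
when they exist, by intervals of these summands. The statement follows by
induction on $\alpha$.

(2) Argue by induction on $\beta$, writing a sum over a subset of $\ZZ$ as an
$\omega^*$-sum followed by an $\omega$-sum.
\end{proof}

\subsection{Bounded rank does not make embeddability Borel}

One might hope that $\preceq$ is Borel on orders of bounded rank. The next
example, based on the Kleene--Brouwer ordering, shows that this is false. It
is not used later, but it explains the form of Theorem~\ref{th:sep}.

\begin{proposition}\label{prop:nonBorel}
Let $Q$ be a countably infinite antichain. There are a colored well-order $a$
and a Borel map $T \mapsto c_T$ from trees on $\omega$ to scattered members of
$\R_\omega$ such that $a \preceq c_T$ if and only if $T$ is ill-founded.
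\end{proposition}

\begin{proof}
Take $Q = \omega^{<\omega}$ with equality. Let $a$ be $\omega^{<\omega}$, ordered
first by length and then lexicographically, with each sequence colored by
itself. For $t$ of length $m+1$ let $J_t = \set{u \in a}{t{\restriction}m < u \leq
t}$. Let $c_m$ be the sum of the $J_t$ with $t \in T$ of length $m+1$, taken in
\emph{decreasing} order of $t$. Each $c_m$ has finite Hausdorff rank. Put $c_T =
\{\emptyset\} + \sum_m c_m$.

If $x$ is a branch of $T$, then $a = \{\emptyset\} + \sum_m
J_{x \restriction (m+1)}$ embeds into $c_T$. Conversely, let $g \colon a \to c_T$
be an embedding and $K_m = g^{-1}(c_m)$. If $K_m \neq \emptyset$, let $J_{t_m}$ be
the summand of $c_m$ containing $g(\min K_m)$. Later summands have smaller
indices, so $K_m \subseteq J_{t_m}$. The sequences of length $m+1$ all belong to
$K_m \cup K_{m+1}$, and no single $J_t$ contains all of them. Hence every $K_m$ is
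nonempty. Moreover $t_{m+1}{\restriction}(m+1)$ is not in $K_{m+1}$, so it is in
$K_m$, and thus $t_{m+1}{\restriction}(m+1) \leq t_m$. Therefore, for each $n$, the
sequence $(t_m{\restriction}n)_{m \geq n}$ is non-increasing and so eventually
constant. The limit values form a branch of $T$.
\end{proof}

\subsection{Separating cones}

If $a \not\preceq c$, then the upper cone of $a$ and the lower cone of $c$ are
disjoint analytic sets, and by Lusin's theorem they are separated by a Borel
set. We want a bound on the complexity of this set that does not depend on $a$.

\begin{defin}
Let $c \in \LO(Q)$ and let $\A \subseteq \LO(Q)$ be countable. An
\emph{$\A$-test for $c$} is a set $T \subseteq \LO(Q)$ such that
\begin{enumerate}[\quad(T1)]
\item if $b \preceq c$, then $b \in T$;
\item if $a \in \A$, $a \preceq b$ and $b \in T$, then $a \preceq c$.
\end{enumerate}
We say that $c$ is \emph{$\eta$-separable} if for every countable $\A$ there is
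an $\A$-test for $c$ in $\bPi^0_\eta$.
\end{defin}

This notion depends only on the $\equiv$-class of $c$. As $\bPi^0_\eta$ is closed
under countable intersections, in order to show that $c$ is $\eta$-separable it
is enough to find an $\{a\}$-test for each single $a \not\preceq c$. For such an
$a$, condition (T2) says that $a$ embeds into no member of $T$.

\begin{lemma}\label{lem:finite}
Let $\eta$ be infinite. If $c_0$ and $c_1$ are $\eta$-separable, then $c_0+c_1$ is
$\eta \cdot 3$-separable. Hence every finite sum of $\eta$-separable orders is
$\eta \cdot \omega$-separable.
\end{lemma}

\begin{proof}
Fix $a \not\preceq c_0+c_1$ and consider the cut $\Lambda = \set{x \in
a}{a_{\leq x} \preceq c_0}$. Let $\A$ consist of $\Lambda$, the principal cuts of
$a$, and the complements of all these cuts. Choose $\A$-tests $T_0,T_1 \in
\bPi^0_\eta$ for $c_0,c_1$. For $b \in \LO(Q)$ define the cut
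\[
M(b) = \set{y \in b}{\exists y' \geq y \, (b_{\leq y'} \in T_0)}.
\]
Let $T$ be the set of those $b$ having a cut $I$, either principal or equal to
$M(b)$, with $I \in T_0$ and $b \setminus I \in T_1$. The map $M$ is
$\bSigma^0_{\eta+2}$-measurable, so $T \in \bPi^0_{\eta \cdot 3}$.

Suppose that $b \preceq c_0+c_1$, and let $I$ be a cut with $I \preceq c_0$ and $b
\setminus I \preceq c_1$. Then $I \subseteq M(b)$. If equality holds, then $I$
witnesses $b \in T$. Otherwise there is $y' \notin I$ with $b_{\leq y'} \in T_0$,
and $b_{\leq y'}$ witnesses $b \in T$.

Suppose now that $I$ witnesses $b \in T$ and that $f \colon a \to b$ is an
embedding. Let $J = f^{-1}(I)$. By (T2) for $T_0$ we have $J \subseteq \Lambda$.
If $J = \Lambda$, then (T2) gives $\Lambda \preceq c_0$ and $a \setminus \Lambda
\preceq c_1$. If there is $x \in \Lambda \setminus J$, then $a_{\leq x} \preceq
c_0$ by definition of $\Lambda$, and $a \setminus a_{\leq x} \preceq c_1$ by (T2)
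for $T_1$. In both cases $a \preceq c_0+c_1$, a contradiction.
\end{proof}

The next lemma is the core of the paper. An interval of an $\omega$-sum will be
called \emph{bounded} if it is contained in a finite partial sum.

\begin{lemma}\label{lem:omega}
Let $\eta$ be infinite and $c = \sum_{k \in \omega} c_k$. Assume that the bounded
intervals of $c$ fall into countably many $\equiv$-classes and are all
$\eta$-separable. Then $c$ is $\eta \cdot \omega^2$-separable.
\end{lemma}

\begin{proof}
Write $c_{ik} = c_i + \dots + c_{k-1}$ for $i \leq k$, and fix $a \not\preceq c$.
For a principal cut $J$ of $a$ and $i<k$, define the cut
\[
\Lambda_k(i,J) = \set{x \in a}{a_{\leq x} \setminus J \preceq c_{ik}}.
\]
It contains $J$ and increases with $k$. Consider the countable family of cuts of
$a$ formed by $a$ itself, the principal cuts, and all the $\Lambda_k(i,J)$. Let
$\A$ be the set of differences of two cuts in this family. For each bounded
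interval $d$ of $c$ choose an $\A$-test $T_d \in \bPi^0_\eta$ for $d$, using the
same test for bi-embeddable intervals. Put $T_{ik} = T_{c_{ik}}$.

For $a' \in \A$ and $b \in \LO(Q)$, write $a' \lhd b$ if $b \notin T_d$ for all
bounded intervals $d$ such that $a' \not\preceq d$. This is a $\bPi^0_{\eta+1}$
condition on $b$. By (T2) and (T1) respectively,
\begin{align}
a' \preceq b &\implies a' \lhd b, \label{eq:lhd1}\\
a' \lhd b \preceq d &\implies a' \preceq d \quad \text{for every bounded interval
$d$ of $c$.} \label{eq:lhd2}
\end{align}

We now describe greedy attempts to embed an arbitrary $b$ into $c$. Given $j \in
\omega$ and a principal cut $I$ of $b$, the \emph{run} of $b$ starting from
$(j,I)$ is the increasing sequence of cuts $(M_k)_{k \geq j}$ defined by $M_j = I$
and
\[
M_k = M_{k-1} \cup \set{y \in b}{\forall y' \leq y \ \forall i \in [j,k) \
(b_{\leq y'} \setminus M_i \in T_{ik})}.
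\]
The run is \emph{successful} if $\bigcup_k M_k = b$. It is \emph{slow} if it is
successful and $M_k \neq b$ for all $k$.

\begin{claim}\label{cl:run}
Let $(M_k)_{k \geq j}$ be the run of $b$ starting from $(j,I)$.
\begin{enumerate}[(1)]
\item If $g \colon b \to c$ is an embedding and $g^{-1}(c_{0j}) \subseteq I$, then
  the run is successful.
\item Let $f \colon a \to b$ be an embedding, $i \geq j$, and $J$ a principal cut
  of $a$ containing $f^{-1}(M_i)$. Then $f^{-1}(M_k) \subseteq \Lambda_k(i,J)$ for
  all $k>i$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) We check by induction on $k \geq j$ that $g^{-1}(c_{0k}) \subseteq M_k$. If
$g(y) \in c_{0k}$, $y' \leq y$ and $j \leq i<k$, then by induction hypothesis $g$
maps $b_{\leq y'} \setminus M_i$ into $c_{ik}$. So this order belongs to
$T_{ik}$, and $y \in M_k$.

(2) Let $x \in f^{-1}(M_k) \setminus J$ and let $l$ be least with $f(x) \in M_l$.
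Then $i<l \leq k$ and $b_{\leq f(x)} \setminus M_i \in T_{il}$. The order $a_{\leq
x} \setminus J$ belongs to $\A$ and is mapped by $f$ into $b_{\leq f(x)} \setminus
M_i$. By (T2) it embeds into $c_{il}$, hence into $c_{ik}$.
\end{proof}

A \emph{rigid matching} for $b$ consists of a slow run $(M_k)_{k \geq j}$ of $b$, a
number $i \geq j$ and a principal cut $J$ of $a$ such that the cuts $\Lambda_k =
\Lambda_k(i,J)$, for $k>i$, have union $a$ and satisfy
\[
\Lambda_{i+1} \lhd M_{i+1} \qquad \text{and} \qquad
(\Lambda_{k+1} \setminus \Lambda_k) \lhd (M_{k+1} \setminus M_k) \quad
\text{for all } k>i.
\]
Let $T$ be the set of all $b$ which either belong to $\bigcup_k T_{0k}$ or satisfy
the following three conditions:
\begin{enumerate}[\quad(a)]
\item the run starting from $(0,\emptyset)$ is successful, and for every $j$ there
  is a principal cut $I$ such that the run starting from $(j,I)$ is successful;
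\item there is no $y \in b$ with $a \lhd b_{\leq y}$;
\item there is no rigid matching for $b$.
\end{enumerate}
By induction on $k$, the $k$-th cut of a run with a given starting point is a
$\bSigma^0_\xi$-measurable function of $b$ for some $\xi<\eta \cdot \omega$. All
quantifiers in the definition of $T$ range over countable sets, and there are
finitely many of them. Thus $T \in \bPi^0_{\eta \cdot \omega^2}$.

\begin{claim}
If $b \preceq c$, then $b \in T$.
\end{claim}

\begin{proof}
Let $g \colon b \to c$ be an embedding. If its range is contained in some
$c_{0k}$, then $b \in T_{0k}$. Assume this is not the case. Then each
$g^{-1}(c_{0j})$ is contained in a principal cut of $b$, and (a) follows from
Claim~\ref{cl:run}(1). Each $b_{\leq y}$ embeds into a bounded interval of $c$, so
(b) follows from~\eqref{eq:lhd2} and $a \not\preceq c$.

Suppose that there is a rigid matching. Since its run is slow, $g$ maps the
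pieces $M_{i+1}$, $M_{i+2} \setminus M_{i+1}$, \dots\ into pairwise disjoint bounded
intervals of $c$, arranged in increasing order. By~\eqref{eq:lhd2} the pieces
$\Lambda_{i+1}$, $\Lambda_{i+2} \setminus \Lambda_{i+1}$, \dots\ embed into the same
intervals. These pieces cover $a$, so $a \preceq c$, a contradiction. This proves
(c).
\end{proof}

\begin{claim}
If $b \in T$, then $a \not\preceq b$.
\end{claim}

\begin{proof}
Assume that $f \colon a \to b$ is an embedding. We will embed $a$ into $c$. Since $a
\in \A$ and $a \not\preceq c$, we have $b \notin T_{0k}$ for all $k$, so (a)--(c)
hold. By (b) and~\eqref{eq:lhd1}, the preimage under $f$ of a principal cut of $b$
is never all of $a$, and hence it is contained in a principal cut of $a$.

A \emph{position} consists of a successful run $(M_k)_{k \geq j}$, a number $i
\geq j$, and a principal cut $J$ of $a$ containing $f^{-1}(M_i)$. By (a) there is
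a position with $i=0$ and $J=\emptyset$. We show how to pass from any position to
another one, with data $k$ and $J'$ in place of $i$ and $J$, in such a way that
\begin{equation}\label{eq:step}
k>i, \qquad J' \supseteq J, \qquad J' \setminus J \preceq c_{ik}.
\end{equation}

\textbf{Case 1:} \emph{the run is not slow.} Choose $k>i$ with $M_k = b$. By
Claim~\ref{cl:run}(2) we have $\Lambda_k(i,J) = a$, so~\eqref{eq:step} holds for
every principal cut $J' \supseteq J$. By (a) there is a successful run starting
from some $(k,I)$. Together with this new run, $k$ and any sufficiently large
principal cut $J'$ form a position.

\textbf{Case 2:} \emph{the run is slow.} By Claim~\ref{cl:run}(2) we have
$f^{-1}(M_k) \subseteq \Lambda_k(i,J)$ for all $k>i$. If all these inclusions were
equalities, then by~\eqref{eq:lhd1} the position would be a rigid matching,
against (c). So there are $k>i$ and $x \in \Lambda_k(i,J) \setminus f^{-1}(M_k)$.
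Keep the same run and let $J' = J \cup a_{\leq x}$. Then $J' \supseteq
f^{-1}(M_k)$, and~\eqref{eq:step} holds by definition of $\Lambda_k(i,J)$.

Iterating, we obtain positions with data $(i_n,J_n)$, where $i_0=0$ and
$J_0=\emptyset$. Fix an enumeration of $a$, and whenever Case~1 occurs at step $n$
make $J_{n+1}$ contain its first $n$ terms. Then $\bigcup_n J_n = a$. This is clear
if Case~1 occurs infinitely often. Otherwise a single successful run is used from
some point on, and $J_n \supseteq f^{-1}(M_{i_n})$ for all large $n$. Therefore
\[
a = \sum_n (J_{n+1} \setminus J_n) \preceq \sum_n c_{i_n i_{n+1}} = c,
\]
a contradiction.
\end{proof}

The last two claims show that $T$ is an $\{a\}$-test for $c$.
\end{proof}

Reversing orders is a homeomorphism of $\LO(Q)$ which preserves $\preceq$, so
Lemma~\ref{lem:omega} holds for $\omega^*$-sums too.

\begin{theorem}\label{th:sep}
Let $Q$ be a Borel quasi-order. For every $\alpha<\omega_1$ there is
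$\theta(\alpha)<\omega_1$ with the following property. If $a,c \in \LO(Q)$,
$\rk(c) \leq \alpha$ and $a \not\preceq c$, then some $\bPi^0_{\theta(\alpha)}$ set
contains $\set{b}{b \preceq c}$ and is disjoint from $\set{b}{a \preceq b}$.
\end{theorem}

\begin{proof}
We define $\theta(\alpha)$ by recursion so that all orders of rank at most $\alpha$
are $\theta(\alpha)$-separable. It suffices to consider the members of $\R_\alpha$.

By~\eqref{eq:shuffle} there is an infinite $\eta_0<\omega_1$, depending only on $Q$,
such that the lower cone of every atom is in $\bPi^0_{\eta_0}$. The lower cone of
an order is an $\A$-test for it, whatever $\A$ is. So by Lemma~\ref{lem:finite} we
can take $\theta(0) = \eta_0 \cdot \omega$.

Let $\alpha>0$ and $\eta = \sup_{\beta<\alpha} \theta(\beta)$. Let $c$ be an
$\omega$-sum or an $\omega^*$-sum of members of $\bigcup_{\beta<\alpha} \R_\beta$.
Each finite partial sum of $c$ belongs to $\R_\beta$ for some $\beta<\alpha$. By
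Lemma~\ref{lem:rank}(1) and the induction hypothesis, $c$ satisfies the
assumptions of Lemma~\ref{lem:omega} or of its reversed form, and so it is $\eta
\cdot \omega^2$-separable. By Lemma~\ref{lem:finite} we can take $\theta(\alpha) =
\eta \cdot \omega^3$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $Q$ be a Borel quasi-order and $\alpha<\omega_1$. There is no Borel reduction of
countable graph isomorphism to $\equiv_Q$ all of whose values have rank at most
$\alpha$.
\end{corollary}

\begin{proof}
Suppose that $f$ is such a reduction, and that it is $\bSigma^0_\xi$-measurable. If
$x$ and $y$ are non-isomorphic graphs, then without loss of generality $f(x)
\not\preceq f(y)$. Apply Theorem~\ref{th:sep} with $a=f(x)$ and $c=f(y)$. The
preimage under $f$ of the resulting set is in $\bPi^0_{\xi+\theta(\alpha)}$,
contains the isomorphism class of $y$, and is disjoint from that of $x$. This
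contradicts Lemma~\ref{lem:GI}.
\end{proof}

By Fact~\ref{fact}(4) and Lemma~\ref{lem:rank}(2), the rank is bounded on every
analytic set of scattered colored orders. The range of a Borel map is analytic, so
we obtain the following.

\begin{corollary}\label{cor:scattered}
Let $Q$ be a Borel quasi-order. There is no Borel reduction of countable graph
isomorphism to $\equiv_Q$ which takes only scattered values. In particular, no
complete analytic quasi-order has a Borel reduction to $\preceq_Q$ which takes only
scattered values.
\end{corollary}

Thus any proof of Fact~\ref{fact}(2) has to use non-scattered orders, in spite of
Proposition~\ref{prop:nonBorel}.

\section{The complexity of embeddability}\label{sec:main}

\subsection{Colors from a wqo}

When $Q$ is a countable wqo, every colored order is built, up to bi-embeddability,
from atoms by iterated $\omega$-sums and $\omega^*$-sums. This kind of analysis goes
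back to Hausdorff and Laver (\cite{Lav71}). The ranks are unbounded on $\LO(Q)$, but
we now show that they are bounded in the sense of Baire category.

\begin{proposition}\label{prop:generic}
Let $Q$ be a countable wqo, $X$ a Polish space, and $f \colon X \to \LO(Q)$ a Borel
map. There are a comeager set $C \subseteq X$ and $\alpha<\omega_1$ such that
$\rk(f(x)) \leq \alpha$ for all $x \in C$.
\end{proposition}

\begin{proof}
We argue by induction on a downset $D$ containing all the colors of all the orders
$f(x)$. The case $D=\emptyset$ is trivial, so assume $D \neq \emptyset$. Call a
colored order \emph{small} if its colors belong to a downset properly contained in
$D$.

For $u,v \in \omega$ and a downset $D' \subsetneq D$, let $f_{u,v,D'}(x)$ be the open
interval $(u,v)$ of $f(x)$ if $u<v$ in $f(x)$ and all colors of this interval are in
$D'$, and let it be empty otherwise. These are countably many Borel maps to which
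the induction hypothesis applies. So there are a comeager $C_0$ and
$\alpha_0<\omega_1$ such that, for $x \in C_0$, every small open interval $(u,v)$ of
$f(x)$ has rank at most $\alpha_0$.

For $u \leq v$ in $f(x)$, put $u \sim_x v$ and $v \sim_x u$ if there are $u = u_0 <
\dots < u_n = v$ such that all intervals $(u_i,u_{i+1})$ are small. This is an
equivalence relation with convex classes. Each class is a sum, indexed by a subset
of $\ZZ$, of finite sums of points and small open intervals with endpoints in
$f(x)$. Hence for $x \in C_0$ each class has rank at most $\alpha_0+1$. Let $K_x$ be
the quotient linear order. By representing each class by its numerically least
element, we see that $x \mapsto K_x$ is Borel.

\begin{claim}
If $K_x$ is not scattered, then $U_D \preceq f(x)$.
\end{claim}

\begin{proof}
Choose pairwise inequivalent points $z_r,z'_r$ of $f(x)$, for $r \in \QQ$, such that
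$z_r<z'_r<z_s$ whenever $r<s$. The interval $(z_r,z'_r)$ is not small, so its colors
generate the downset $D$. Send the point $r$ of $U_D$ to a point of $(z_r,z'_r)$ of
greater or equal color.
\end{proof}

The set $A = \set{x}{U_D \preceq f(x)}$ is analytic, and for $x \in A$ we have $f(x)
\equiv U_D$ by~\eqref{eq:shuffle}, so that $\rk(f(x))=0$. As $A$ has the Baire
property, there is a Borel set $Y \subseteq X \setminus A$ such that $A \cup Y$ is
comeager. By the claim, $\set{K_x}{x \in Y}$ is an analytic set of scattered orders.
By Fact~\ref{fact}(4) their Hausdorff ranks are bounded by some $\beta<\omega_1$.
By Lemma~\ref{lem:rank}(2), $\rk(f(x)) \leq \alpha_0+1+\beta$ for all $x \in C_0 \cap
(A \cup Y)$.
\end{proof}

To exploit this we need an equivalence relation that does not become simpler when a
meager set is discarded.

\begin{lemma}\label{lem:indivisible}
There is an analytic equivalence relation $F$ on a Polish space $X$ such that, for
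every comeager $C \subseteq X$, there is a continuous reduction of countable graph
isomorphism to $F$ with range contained in $C$.
\end{lemma}

\begin{proof}
Code the graphs on $\omega$ by the elements of $2^\omega$, and let $\cong$ denote
isomorphism. Let $X = \mathcal{P}(2^{<\omega}) = \prod_n \mathcal{P}(2^n)$, a compact
group under symmetric difference, which we write as $+$. For $r \in 2^\omega$ and $N
\subseteq \omega$ put $z(r,N) = \set{r{\restriction}n}{n \in N}$. Let $H$ be the
subgroup generated by the elements $z(r,N)+z(r',N)$, where $r \cong r'$ and $N
\subseteq \omega$. It is analytic. Define $x \mathrel{F} y \iff x+y \in H$.

We first check that for infinite $N$
\begin{equation}\label{eq:H}
z(r,N)+z(r',N) \in H \iff r \cong r'.
\end{equation}
One direction holds by definition. For the other, write $z(r,N)+z(r',N)$ as a finite
sum of generators. Let $G \subseteq 2^\omega$ be the finite set consisting of $r$,
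$r'$ and the reals occurring in these generators. Choose $n \in N$ such that the
elements of $G$ have distinct restrictions to $n$, and let $W =
\set{s{\restriction}n}{s \in G,\ s \cong r}$. Each generator in the sum meets $W$ in
an even number of points, and hence so does $z(r,N)+z(r',N)$. Since $r{\restriction}n
\in W$, it follows that $r'{\restriction}n \in W$, that is, $r' \cong r$.

Now let $C \supseteq \bigcap_k O_k$, where the $O_k$ are dense, open and decreasing.
We use the standard description of comeager sets by interval partitions
(\cite{Tal80}). As the factors of $X$ are finite, we can recursively choose $x_0 \in
X$ and consecutive nonempty finite intervals $I_k$ partitioning $\omega$ so that every
$x$ which agrees with $x_0$ on the coordinates in $I_k$ belongs to $O_k$. Let $N =
\bigcup_k I_{2k+1}$. Then $x_0+z(r,N)$ agrees with $x_0$ on every $I_{2k}$, so it
belongs to $C$. By~\eqref{eq:H}, the map $r \mapsto x_0+z(r,N)$ is the required
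reduction.
\end{proof}

\begin{theorem}\label{th:wqo}
Let $Q$ be an analytic wqo. Then $\equiv_Q$ is not complete for analytic equivalence
relations, and $\preceq_Q$ is not complete for analytic quasi-orders.
\end{theorem}

\begin{proof}
Let $F$ and $X$ be as in Lemma~\ref{lem:indivisible}. A reduction of $F$ to
$\preceq_Q$ is also a reduction of $F$ to $\equiv_Q$, so it suffices to prove that $F
\nleq_B {\equiv_Q}$. Suppose that $f \colon X \to \LO(Q)$ is a Borel reduction.

We first make the set of colors countable. Let $h \colon X \to Q$ be Borel, and put
$x \mathrel{E} y$ if $h(x)$ and $h(y)$ are equivalent in $Q$. This is an analytic
equivalence relation, and by Fact~\ref{fact}(5) it has no perfect set of pairwise
inequivalent points. By the theorems of Mycielski and Kuratowski--Ulam
(\cite[Theorems 19.1 and 8.41]{Kec95}), in every nonempty open set some $E$-class is
nonmeager. There are only countably many nonmeager classes, so their union is
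comeager, and each of them contains a Borel set from which it differs by a meager
set. Apply this, for each $n$, to the map giving the color of $n$ in $f(x)$ (a fixed
color if $n \notin f(x)$), and replace colors by representatives of their classes. We
obtain a countable $Q_0 \subseteq Q$, a comeager Borel set $C_0 \subseteq X$ and a
Borel map $f_0 \colon X \to \LO(Q_0)$ such that $f_0(x) \equiv_Q f(x)$ for all $x \in
C_0$. Here $Q_0$ is given the discrete topology.

By Proposition~\ref{prop:generic} there are a comeager $C \subseteq C_0$ and
$\alpha<\omega_1$ such that $\rk(f_0(x)) \leq \alpha$ for all $x \in C$. Let $g$ be a
continuous reduction of countable graph isomorphism to $F$ with range in $C$. Then $f_0
\circ g$ reduces countable graph isomorphism to $\equiv_{Q_0}$, and all its values have
rank at most $\alpha$. This contradicts Corollary~\ref{cor:bounded}.
\end{proof}

\subsection{Colors from a quasi-order which is not a bqo}

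We now turn to lower bounds. As in the case of Rado's order treated in \cite{CM07}, the
aim is to reach all Borel quasi-orders, and Fact~\ref{fact}(3) tells us which closure
properties are needed. Only well-orders will be used.

A nonempty colored order is \emph{indecomposable} if it embeds into each of its
nonempty final segments. A \emph{weak embedding} is defined like an embedding, except
that it is only required to be non-decreasing. If an indecomposable order embeds, or
weakly embeds, into a finite sum, then it does so into one of the summands: consider
the last summand met by the range.

Given a nonempty countable family $(a_n)$ of nonempty colored orders, let $\rep(a_n)$ be
an $\omega$-sum of members of the family in which each of them occurs infinitely often,
according to a pattern fixed in advance. This order is indecomposable. If the $a_n$ are
indecomposable, then
\begin{equation}\label{eq:rep}
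\rep(a_n) \preceq \rep(b_m) \iff \forall n\, \exists m\, (a_n \preceq b_m).
\end{equation}
Indeed, each summand of $\rep(a_n)$ is followed by further points, so an embedding maps
it into a finite partial sum of $\rep(b_m)$. The other direction is immediate.

The next lemma is a form of the classical passage from bad arrays to bad sequences of
transfinite sequences (see \cite{NW68,Pou72}). We need it for weak embeddings, so we
give the proof.

\begin{lemma}\label{lem:bad}
If $Q$ is not a bqo, then there are indecomposable well-orders $w_k \in \LO(Q)$, for $k
\in \omega$, such that $w_k$ does not weakly embed into $w_l$ whenever $k<l$.
\end{lemma}

\begin{proof}
Let $\varphi \colon [\omega]^\omega \to Q$ be locally constant with $\varphi(X) \nleq
\varphi(X \setminus \{\min X\})$ for all $X$. Call a nonempty finite increasing sequence
$s$ \emph{final} if $\varphi$ is constant on the sets beginning with $s$. In this case
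let $w_s$ be a single point colored by the constant value. The non-final sequences form
a well-founded tree, so for non-final $s$ we can recursively define $w_s =
\rep(w_{s \conc n})_{n>\max s}$. Each $w_s$ is an indecomposable well-order. Put $w_k =
w_{\langle k \rangle}$.

Suppose that $w_s$ weakly embeds into $w_t$ and that $n>\max s$. We claim that
$w_{s \conc n}$ weakly embeds into $w_{t \conc m}$ for some $m>\max t$. Note that
$w_{s \conc n}$ is either equal to the one-point order $w_s$, or is a summand of $w_s$
followed by further points. If $t$ is final, then $w_{t \conc m} = w_t$ and the claim is
clear. If $t$ is not final, then $w_{s \conc n}$ is mapped into a finite partial sum of
$w_t$, and the claim follows by indecomposability.

Assume that $w_k$ weakly embeds into $w_l$, with $k<l$. Starting from $n_0=k$ and
$n_1=l$, the claim yields an increasing sequence $(n_i)_{i \in \omega}$ such that
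$w_{\langle n_0,\dots,n_i \rangle}$ weakly embeds into $w_{\langle n_1,\dots,n_{i+1}
\rangle}$ for all $i$. For large $i$ both sequences are final. So $X = \set{n_i}{i \in
\omega}$ satisfies $\varphi(X) \leq \varphi(X \setminus \{\min X\})$, a contradiction.
\end{proof}

\begin{theorem}\label{th:nonbqo}
Let $Q$ be an analytic quasi-order which is not a bqo. Then every Borel quasi-order is
Borel reducible to $\preceq_Q$, by a map whose values are well-ordered.
\end{theorem}

\begin{proof}
Let $(w_k)$ be as in Lemma~\ref{lem:bad}. Let $\mathcal{J}$ be the class of the Borel
quasi-orders having a Borel reduction to $\preceq_Q$ whose values are indecomposable
well-orders, of length bounded below $\omega_1$, into which $w_0$ embeds. The class
$\mathcal{J}$ is closed downwards under $\leq_B$ and contains the one-point quasi-order.
By~\eqref{eq:rep} it is closed under $S \mapsto S^{\cf}$.

We show that $\mathcal{J}$ is closed under countable disjoint unions. Let $f_n$ witness
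$S_n \in \mathcal{J}$, for $n \geq 1$. Recursively define $p_n$, for $n \geq 1$, by
replacing each point of $w_n$ with a copy of the ordinal $\omega^{\gamma_n}$ in the same
color. Here $\gamma_n<\omega_1$ is chosen so that $\omega^{\gamma_n}$ exceeds the lengths
of all the values of all the maps $f_m$, and the lengths of $p_1,\dots,p_{n-1}$. Each
$p_n$ is an indecomposable well-order, $w_n \preceq p_n$, and every order which embeds
into $p_n$ weakly embeds into $w_n$. It follows that:
\begin{itemize}
\item $p_n \not\preceq f_m(y)$ for all $n,m,y$, by comparing lengths;
\item $p_n \not\preceq p_m$ for $n \neq m$, by comparing lengths if $n>m$, and by the
  choice of the $w_k$ if $n<m$;
\item $f_n(x) \not\preceq p_m$ for all $n,m,x$, because $w_0 \preceq f_n(x)$ and $m \geq
  1$.
\end{itemize}
By~\eqref{eq:rep}, we have $\rep(p_n,f_n(x)) \preceq \rep(p_m,f_m(y))$ if and only if
$n=m$ and $x \mathrel{S_n} y$. So the map $(n,x) \mapsto \rep(p_n,f_n(x))$ witnesses that
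the disjoint union $\bigoplus_n S_n$ belongs to $\mathcal{J}$.

In particular $P_0 \in \mathcal{J}$. For limit $\lambda$, the map $(x_\beta)_{\beta<\lambda}
\mapsto ((\beta,x_\beta))_{\beta<\lambda}$, composed with an enumeration of $\lambda$,
reduces $P_\lambda$ to $(\bigoplus_{\beta<\lambda} P_\beta)^{\cf}$. By induction $P_\alpha
\in \mathcal{J}$ for all $\alpha<\omega_1$, and we conclude by Fact~\ref{fact}(3).
\end{proof}

\subsection{The three cases}

We can now answer Question~\ref{q:general}. Parts (1) and (3) of the next theorem were
already known, and are included to give the whole picture.

\begin{theorem}\label{th:sum}
Let $Q$ be an analytic quasi-order.
\begin{enumerate}[(1)]
\item If $Q$ is a bqo, then $\preceq_Q$ is a bqo. In particular $(\omega,=) \nleq_B
  {\preceq_Q}$.
\item If $Q$ is a wqo but not a bqo, then $\preceq_Q$ lies above all Borel quasi-orders
  and $\equiv_Q$ lies above all Borel equivalence relations. However, $\preceq_Q$ is not
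  complete for analytic quasi-orders and $\equiv_Q$ is not complete for analytic
  equivalence relations.
\item If $Q$ is not a wqo, then $\preceq_Q$ is complete for analytic quasi-orders and
  $\equiv_Q$ is complete for analytic equivalence relations.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Fact~\ref{fact}(1). Part (2) combines Theorems~\ref{th:wqo}
and~\ref{th:nonbqo}. In the situation of part (3), $Q$ contains a copy of $(\omega,=)$ or
of $(\omega,\geq)$, and Fact~\ref{fact}(2) applies. The positive statements about
$\equiv_Q$ follow from those about $\preceq_Q$, since a reduction of an equivalence
relation to $\preceq_Q$ is also a reduction to $\equiv_Q$.
\end{proof}

Rado's order falls under case (2), so Question~\ref{q:rado} has a negative answer.

\begin{corollary}
Embeddability between countable linear orders colored by Rado's partial order is not
complete for analytic quasi-orders.
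\end{corollary}

\section{Open problems}\label{sec:open}

Theorem~\ref{th:sum} decides when $\preceq_Q$ is complete, but it does not identify the
relations of case (2) with any previously studied quasi-order. We do not even know how
many degrees they occupy.

\begin{question}
For which wqo's $Q,Q'$ that are not bqo's do we have ${\preceq_Q} \leq_B {\preceq_{Q'}}$?
Does Rado's order give the least such degree?
\end{question}

Corollary~\ref{cor:bounded} excludes reductions of countable graph isomorphism only when
the ranks are bounded. In the proof of Theorem~\ref{th:wqo} we obtained such a bound by
passing to a comeager set. For this we had to replace graph isomorphism with the relation
$F$ of Lemma~\ref{lem:indivisible}, so the argument does not settle the following.

\begin{question}
Is there a wqo $Q$ such that countable graph isomorphism is Borel reducible to
$\equiv_Q$?
\end{question}

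A negative answer would show that, for every analytic $Q$, the relation $\equiv_Q$ is
complete as soon as it lies above countable graph isomorphism.

\end{document}
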